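# GLOBAL $L_2$-SOLUTIONS OF STOCHASTIC NAVIER–STOKES EQUATIONS WITH BOREL COEFFICIENTS

Claude

*Autonomous unpublished manuscript*

Mikulevicius and Rozovskii constructed global martingale solutions of the stochastic Navier–Stokes equation in $\mathbf R^d$ under two regularity assumptions: the transport coefficient has bounded divergence, and the forces are continuous in the velocity. The first assumption is removed here entirely. The second is removed for nondegenerate additive or multiplicative noise, and for Kraichnan transport noise unless the whole fluid is at rest. All coefficients may then be Borel functions of time, position and velocity. Examples show that neither the noise nor the exception at rest can be omitted. It is also proved that under Kraichnan noise the multipoint velocity distributions of every solution have densities. The main tool is an occupation estimate of Krylov type that requires only the energy bounds.

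**1. Introduction.** We study the Cauchy problem in $\mathbf R^d$, $d\ge2$, for the equation

$$\partial_t\mathbf u=\mathcal S[\Delta\mathbf u-(\mathbf u,\nabla)\mathbf u+\mathbf f(\mathbf u)]+\mathcal S[(\sigma,\nabla)\mathbf u]\circ\dot W+\mathcal S[\mathbf g(\mathbf u)]\cdot\dot W' \tag{1.1}$$

and for its quasilinear generalization (2.1). Here $\mathcal S$ is the projection onto divergence-free fields, and $W,W'$ are independent cylindrical Wiener processes. The principal example is the Kraichnan velocity field, for which the components of $\sigma$ form an orthonormal basis of the space $H_C$ of divergence-free fields in $H^{(d+\kappa)/2}$, $0<\kappa<2$.

Mikulevicius and Rozovskii ([19], Theorem 2.1) proved that equations of this type have a global martingale solution of finite energy, provided that $\operatorname{div}\sigma$ is bounded and the forces are continuous in $\mathbf u$. Our purpose is to dispense with these two assumptions. For (1.1) the outcome is simple.

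*With Kraichnan noise of any positive intensity, (1.1) has a global martingale solution for every divergence-free $\mathbf u_0\in L_2$ and all Borel functions $\mathbf f,\mathbf g$ such that $|\mathbf f(\mathbf u)|+|\mathbf g(\mathbf u)|\le K|\mathbf u|$. Without noise this is false.*

Martingale solutions have been constructed in many settings; see [12] for bounded domains, [4] for unbounded ones, and [1] for Hölder continuous transport noise. In these works the coefficients depend continuously on the velocity. Merely measurable $\sigma$ is allowed in the two-dimensional theory with Lipschitz forces [2] and in the conditional uniqueness theorems of [5]. Bechtel and Veraar [3] obtained higher integrability in time for linear equations with measurable gradient noise, and applied it to quasilinear systems without a convective term.

For ordinary stochastic equations, weak existence with Borel coefficients and nondegenerate noise is due to Krylov ([15], Chapter 2). Measurable drifts in scalar parabolic equations with space-time white noise go back to Gyöngy and Pardoux [14]. For Navier–Stokes equations with additive noise, densities are known for finite-dimensional projections when $d=3$ [7], and for the vorticity at a point when $d=2$ [11].

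To our knowledge, the following three ingredients are new.

First, we prove an occupation estimate for vector fields satisfying $dv=(\partial_iF^i+F^0)\,dt+G\cdot dW$ with $\nabla v,F^i,G$ merely square integrable. Krylov's estimate does not apply, since $v(\cdot,x)$ need not be a semimartingale. We freeze the covariance, as is done in [13, 7], but at all scales at once. The errors have no rate of decay, but their squares are summable. The idea of deducing absolute continuity from such a bound is classical (see, e.g., [10]). Related Fourier and entropy arguments for measures subject to a differential constraint appear in [9, 8].

Second, we show that the pressure makes Kraichnan noise nondegenerate at almost every point, even where $\nabla\mathbf u$ vanishes, unless $\mathbf u(t)\equiv0$.

Third, without a bound on $\operatorname{div}\sigma$ the quadratic variation of approximate solutions could concentrate in time and produce a spurious martingale in the limit. We exclude this by a perturbation argument in the manner of Meyers [18], carried out in the square function spaces of [20].

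Existence is proved in Section 2. Section 3 contains the proofs concerning densities and the counterexamples. Uniqueness for discontinuous coefficients is not addressed.

The following notation is used throughout. $Y$ is a separable Hilbert space, and repeated coordinate indices are summed. The norm of $L_p(\mathbf R^d)$ is $|\cdot|_p$, also for Hilbert space-valued functions, and $\langle\cdot,\cdot\rangle$ is the $L_2$ pairing. We write $\mathcal G=I-\mathcal S$. The set of divergence-free fields in $C_0^\infty$ is $\mathcal V$, and $\mathcal V(B)$ consists of those supported in the ball $B$. Lebesgue measure of a set $N$ is $|N|$. The Hardy–Littlewood maximal operators in $t$ and $x$ are $\mathcal M_t$ and $\mathcal M_x$. Finally,

$$\mathbf m=\mathbf P\otimes dt\otimes dx,\qquad \mathcal E(\mathbf u)=\sup_{t\le T}|\mathbf u(t)|_2^2+\int_0^T|\nabla\mathbf u(t)|_2^2\,dt .$$

**2. Navier–Stokes equation with Borel coefficients.**

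2.1. *Assumptions and main results.* Let $W$ be a cylindrical Wiener process in $Y$ and let $\mu\in\{0,1\}$. On $[0,T]$ we consider

$$\begin{aligned}\partial_t\mathbf u={}&\mathcal S[\partial_i\mathbf A^i(\nabla\mathbf u)-u^k\partial_k\mathbf u+b^j\partial_j\mathbf u+\tilde L_j\cdot\mathbf h^j+\mathbf f+\partial_j\mathbf f^j]\\&+\mathcal S[\sigma^j\partial_j\mathbf u+\mathbf g]\cdot\dot W,\qquad\mathbf u(0)=\mathbf u_0,\end{aligned}\tag{2.1}$$

where

$$\tilde{\mathbf L}=\mathcal G(\sigma^j\partial_j\mathbf u+\mathbf g),\qquad\mathbf A^i(\xi)=a^{ij}\xi_j-\tfrac\mu2\,\sigma^i\cdot\mathcal G(\sigma^j\xi_j).$$

The coefficients $a^{ij},b^j\in\mathbf R$, $\sigma^j\in Y$, $\mathbf f,\mathbf f^j\in\mathbf R^d$ and $\mathbf h^j,\mathbf g\in Y^d$ are Borel functions of $(t,x,\mathbf u)$, evaluated at $(t,x,\mathbf u(t,x))$.

The equation of [19] is the case in which $\mu=0$ and $a,b,\sigma,\mathbf h$ do not depend on $\mathbf u$. The choice $\mu=1$, $a^{ij}=\delta^{ij}+\frac12\sigma^i\cdot\sigma^j$ gives the Itô form of (1.1).

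We always assume that $\mathbf u_0\in L_2$, $\operatorname{div}\mathbf u_0=0$, and that the following hold.

(B1) The functions $a,b,\sigma,\mathbf h$ are bounded by $K$, and $(a^{ij}-\frac12\sigma^i\cdot\sigma^j)\xi_i\xi_j\ge\delta|\xi|^2$ for some $\delta>0$.

(B2) $|\mathbf f|+|\mathbf f^j|+|\mathbf g|\le K|\mathbf u|+H(t,x)$, where $H\in L_2((0,T)\times\mathbf R^d)$.

Since $\mathcal S$ and $\mathcal G$ are complementary orthogonal projections, (B1) gives, for all vector fields $\xi_1,\dots,\xi_d\in L_2$,

$$2\langle\mathbf A^i(\xi),\xi_i\rangle-|\mathcal S(\sigma^j\xi_j)|_2^2\ge2\delta|\xi|_2^2.\tag{2.2}$$

For $1<r\le(d+2)/(d+1)$, the Gagliardo–Nirenberg inequality gives the space-time bounds

$$\|\mathbf u\|_{L_{2r}}^2\le C\mathcal E(\mathbf u),\qquad\|v^k\partial_k\mathbf u\|_{L_r}^2\le C\mathcal E(\mathbf v)\mathcal E(\mathbf u).\tag{2.3}$$

A *solution* consists of a filtered probability space satisfying the usual conditions, a cylindrical Wiener process $W$, and an adapted, divergence-free, weakly continuous $L_2$-valued process $\mathbf u$ such that $\mathbf E\mathcal E(\mathbf u)<\infty$ and (2.1) holds in the sense of distributions. It is enough to test the equation with $\varphi\in\mathcal V$.

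For $e\in Y$ put $\sigma_e=(\sigma^j\cdot e)_{j\le d}$ and $\mathbf g_e=\mathbf g\cdot e$. Each of the next three conditions concerns only some directions $e$ and leaves the remaining noise arbitrary.

(N1) *Additive noise.* There are $e_1,e_2,\dots\in Y$ such that $\sigma_{e_i}=0$, the fields $\mathbf g_{e_i}$ do not depend on $\mathbf u$, and the vectors $\mathcal S\mathbf g_{e_i}(t,x)$ span $\mathbf R^d$ for almost all $(t,x)$.

(N2) *Multiplicative noise in a ball.* There are a ball $B_*$ and a bounded Borel matrix function $\gamma(t,x,\mathbf u)$, with $\gamma\xi\cdot\xi\ge\delta|\xi|^2$, having the following property. For every vector field $\phi\in C_0^\infty(B_*)$ there is $e\in Y$ with $\sigma_e=0$ and $\mathbf g_e=\gamma\phi$.

(N3) *Kraichnan noise.* For every $\phi\in\mathcal V$ there is $e\in Y$ with $\sigma_e=\phi$ and $\mathbf g_e=0$.

THEOREM 2.1. *Assume* (B1) *and* (B2).

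(i) *If the coefficients are continuous in $\mathbf u$, then* (2.1) *has a solution.*

(ii) *If* (N1) *or* (N2) *holds, then* (2.1) *has a solution.*

(iii) *If* (N3) *holds, then* (2.1) *has a solution up to the time $\tau_0=\inf\{t:|\mathbf u(t)|_2=0\}\wedge T$. It has a solution on all of $[0,T]$ in each of the following cases:*

- (a) *the coefficients are continuous in $\mathbf u$ at the point $\mathbf u=0$;*
- (b) *$\mathbf f,\mathbf f^j,\mathbf g$ vanish at $\mathbf u=0$;*
- (c) *for some $e\in Y$ we have $\sigma_e=0$, $\mathbf g_e=\mathbf g_e(x)$ and $\mathcal S\mathbf g_e\ne0$.*

*If $d=2$, these solutions are strongly continuous in $L_2$.*

Part (i) contains Theorem 2.1 of [19]. The existence statement in the Introduction is a case of (iii)(b), because $\mathcal V\subset H_C$.

REMARK 2.1. Condition (N1) can be met with $d$ Brownian motions. Take $\mathbf g_{e_i}$ to be $e^{-|x|^2}$ times the $i$th coordinate vector. Then $\det(\mathcal S\mathbf g_{e_i}(x))$ is analytic and equals $(1-1/d)^d$ at the origin.

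THEOREM 2.2. *Assume* (B1) *and* (B2), *and let $\mathbf u$ be any solution of* (2.1). *For almost all $(t,x_1,\dots,x_k)$, the law of $(\mathbf u(t,x_1),\dots,\mathbf u(t,x_k))$ is absolutely continuous if* (N1) *holds and $k=1$, or if* (N2) *holds and $k$ is arbitrary. Under* (N3) *the same is true, for every $k$, of the law restricted to the event $\{|\mathbf u(t)|_2\neq0\}$.*

The next statement shows that some condition on the noise is needed, and that the exception in (iii) is a real one.

PROPOSITION 2.3. *Let $d=2$.*

(i) *Let $\sigma=0$, $\mathbf g=0$, and let $\mathbf f(\mathbf u)=\mathbf u$ for $|\mathbf u|<1$ and $\mathbf f(\mathbf u)=-\mathbf u$ for $|\mathbf u|\ge1$. Then* (1.1) *has no solution for some $\mathbf u_0\in\mathcal V$.*

(ii) *Let $a,\sigma$ satisfy* (B1), *let $b,\mathbf h,\mathbf f^j,\mathbf g$ vanish, and let $\mathbf f=\mathbf f_0(x)1_{\{\mathbf u=0\}}$ with $0\ne\mathbf f_0\in\mathcal V$. Then* (2.1) *has no solution with $\mathbf u_0=0$.*

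2.2. *An occupation estimate.* Fix $\ell\ge1$. Let $\mathcal I(R)$ be the class of adapted, weakly continuous processes $v$ in $L_2(\mathbf R^d;\mathbf R^\ell)$ such that

$$\begin{gathered}dv=(\partial_iF^i+F^0)\,dt+G\cdot dW,\\ \mathbf E\int_0^T\Big(|v|_2^2+|\nabla v|_2^2+\sum_{i=1}^d|F^i|_2^2+|G|_2^2+|F^0|_{L_1+L_2}\Big)dt\le R,\end{gathered}$$

with progressively measurable $F^0,\dots,F^d,G$.

We smooth the covariance of $v$ in space and over the past. Put

$$s_j=4^{-j},\qquad P_j=e^{s_j\Delta},\qquad T_j\phi(t)=s_j^{-1}\int_0^te^{-(t-s)/s_j}\phi(s)\,ds,$$

and define the nonnegative $\ell\times\ell$ matrices

$$Q_j=(P_jG)(P_jG)^*,\qquad X_j=T_jQ_j,\qquad\bar X_j=T_{j-1}X_j.$$

They satisfy

$$s_j\,\partial_tX_j=Q_j-X_j,\qquad4s_j\,\partial_t\bar X_j=X_j-\bar X_j.\tag{2.4}$$

For $J\ge1$, let $\Gamma_J(v)$ be the set of $(\omega,t,x)$ at which all eigenvalues of $X_j$ and $\bar X_j$ lie in $[2^{-J},2^J]$ for all $j\ge J$. These sets increase with $J$.

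THEOREM 2.4. *Let $B$ be a ball. There is a constant $C=C(d,\ell,T,B,R,J)$ such that, for every $v\in\mathcal I(R)$ and every Borel set $N\subset\mathbf R\times B\times\mathbf R^\ell$ with $|N|<1$,*

$$\mathbf m\big(\Gamma_J(v)\cap\{(t,x,v(t,x))\in N\}\big)\le\frac{C}{\log(1/|N|)}.$$

PROOF. *Step 1: summability of the errors.* Put $v_j=P_jv$ and

$$\begin{gathered}\rho_j=2^j|v-v_j|+2^{-j}|P_j\partial_iF^i|+|X_j-\bar X_j|\,1_{\{X_j,\bar X_j\le2^{J+1}I\}},\\ E_j(x)=\mathbf E\int_0^T(\rho_j^2+2^{-j}|P_jF^0|)\,dt.\end{gathered}$$

We claim that

$$\sum_{j\ge J}\int_BE_j(x)\,dx\le C.\tag{2.5}$$

For the first two terms of $\rho_j$ this follows from Plancherel's theorem, because

$$\sum_j4^j(1-e^{-s_j|\zeta|^2})^2\le C|\zeta|^2,\qquad\sum_js_j|\zeta|^2e^{-2s_j|\zeta|^2}\le C.$$

The term with $F^0$ gives a geometric series.

For the remaining term, fix a unit vector $z\in\mathbf R^\ell$ and put $y_j=X_jz\cdot z$ and $\bar y_j=T_{j-1}y_j$. Laplace transformation shows that $T_{j-1}=\frac14T_j+\frac34T_{j-1}T_j$. Jensen's inequality gives $Q_{j-1}\le e^{3s_j\Delta}Q_j$. Hence

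$$y_{j-1}\le e^{3s_j\Delta}\big(\tfrac14y_j+\tfrac34\bar y_j\big).$$

The function $\Theta(y)=y-\log(1+y)$ is increasing, vanishes at $0$, and is uniformly convex on bounded subsets of $[0,\infty)$. Therefore

$$\int\Theta(y_{j-1})\,d\mathbf m\le\int\Big[\tfrac14\Theta(y_j)+\tfrac34\Theta(\bar y_j)-c_J(y_j-\bar y_j)^21_{\{y_j,\bar y_j\le2^{J+1}\}}\Big]d\mathbf m.$$

By Jensen's inequality again, $\int\Theta(\bar y_j)\,d\mathbf m\le\int\Theta(y_j)\,d\mathbf m\le R$. The sum over $j$ thus telescopes, and polarization in $z$ gives (2.5).

*Step 2: localization in time.* From now on $x$ is fixed. Let $\Gamma\subset[0,T]$ be the section of $\Gamma_J(v)$ at $(\omega,x)$. It is a closed set. For $j\ge J$, put $w_j(t)=1$ if the following two conditions hold, and $w_j(t)=0$ otherwise:

- $\Gamma\cap[0,t]$ is nonempty;
- throughout $[\max(\Gamma\cap[0,t]),\,t]$, the eigenvalues of $X_i$ and $\bar X_i$, $J\le i\le j$, lie in $(2^{-J-1},2^{J+1})$.

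Then $1_\Gamma\le w_{j+1}\le w_j$. The weight $w_j$ switches on at a visit to $\Gamma$, and switches off when one of these eigenvalues reaches $2^{-J-1}$ or $2^{J+1}$. The switching times are stopping times. Let $n_j$ be the number of intervals that make up $\{w_j=1\}$.

A gap between two such intervals begins at a time $\tau$ in a component $(t_0,t_1)$ of the complement of $\Gamma$, with $t_0,t_1\in\Gamma$. Different gaps lie in different components. By (2.4), each of the matrices $Z=X_i,\bar X_i$, $i\le j$, satisfies

$$Z(t')\ge e^{-(t'-t)/s_j}Z(t),\qquad t'\ge t.$$

If the lower barrier is reached at $\tau$, this gives $\tau-t_0\ge s_j\log2$. If the upper barrier is reached, it gives $t_1-\tau\ge s_j\log2$. Thus $n_j-1$ is at most the number of components of length at least $s_j\log2$. The total length of the components is at most $T$, so

$$\sum_{j\ge J}s_jn_j\le C(1+T).\tag{2.6}$$

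*Step 3: the estimate at one scale.* Define decreasing measures on $\mathbf R^{1+\ell}$ by

$$\nu^j(A)=\mathbf E\int_0^Tw_j(t)1_A(t,v(t,x))\,dt.$$

We use the parabolic dilations, the kernels $\psi,\Pi$ and the quantities $\varepsilon_j$ defined in the Appendix, and prove that

$$\varepsilon_j(\nu^j)^2\le C\big(s_j\mathbf En_j+E_j(x)\big).\tag{2.7}$$

We may assume that $\nu^j\ne0$. Put

$$\theta=\frac{\psi_j*\nu^j}{\Pi_j*\nu^j},\qquad\phi=\psi_j*\theta,\qquad\theta^*=(\Pi_j*\theta^2)^{1/2}.$$

These functions are bounded by a constant depending only on $\ell$. Since $\psi$ and $\Pi$ are even,

$$\varepsilon_j(\nu^j)^2=\int\phi\,d\nu^j=\int(\theta^*)^2\,d\nu^j.\tag{2.8}$$

Every Schwartz function $k$ is dominated by a multiple of $\Pi$, so $|k_j*\theta|\le C_k\theta^*$. Also $\theta^*(t,y')\le C\theta^*(t,y)$ for $|y-y'|\le2^{-j}$. Treating the cases $\rho_j\le1$ and $\rho_j>1$ separately, we obtain

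$$\theta^*(t,v_j)\le C(\theta^*(t,v)+\rho_j),\qquad|\phi(t,v)-\phi(t,v_j)|\le C\rho_j(\theta^*(t,v)+\rho_j).\tag{2.9}$$

For positive definite matrices $X,\bar X$, define a real Schwartz function $k^{X,\bar X}$ by

$$\widehat{k^{X,\bar X}}(\tau,\eta)=\hat\psi(\tau,\eta)\,\frac{\exp(\frac12(X-\bar X)\eta\cdot\eta)}{i\tau-\frac12\bar X\eta\cdot\eta}.$$

It depends smoothly on $(X,\bar X)$, since $\hat\psi$ has compact support away from the origin. Put

$$U(t,y,X,\bar X)=s_j\,\big(k^{X,\bar X}_j*\theta\big)(t,y).$$

The exponential factor gives the identity $\partial_XU=-\frac12s_jD_y^2U$. Moreover, $(\partial_t+\frac12X:D_y^2)U=\phi$ when $X=\bar X$. Consequently, when the eigenvalues of $X$ and $\bar X$ lie in $[2^{-J-1},2^{J+1}]$,

$$\begin{gathered}|U|+|\partial_{\bar X}U|\le Cs_j\theta^*,\qquad|\nabla_yU|\le C2^{-j}\theta^*,\\ |(\partial_t+\tfrac12X:D_y^2)U-\phi|\le C|X-\bar X|\,\theta^*.\end{gathered}$$

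The process $v_j(\cdot,x)$ is an Itô process with covariance $Q_j$. In Itô's formula for $U(t,v_j,X_j,\bar X_j)$, the two terms containing $Q_j$ cancel, by (2.4) and the identity for $\partial_XU$. The drift is therefore

$$(\partial_t+\tfrac12X_j:D_y^2)U+\frac{\partial_{\bar X}U:(X_j-\bar X_j)}{4s_j}+\nabla_yU\cdot P_j(\partial_iF^i+F^0).$$

Integrate over the intervals of $\{w_j=1\}$ and take expectations. The stochastic integral has mean zero, and the boundary terms are at most $Cs_jn_j$. With (2.9), this gives

$$\int\phi\,d\nu^j\le Cs_j\mathbf En_j+CE_j(x)+C\,\mathbf E\int_0^Tw_j\rho_j\,\theta^*(t,v)\,dt.$$

By (2.8), the last term is at most $CE_j(x)^{1/2}\varepsilon_j(\nu^j)$. This proves (2.7).

*Step 4: conclusion.* Let $\nu_x$ be defined like $\nu^j$, with $1_\Gamma$ in place of $w_j$. By (2.6), (2.7) and Lemma A.1, for almost every $x\in B$ the measure $\nu_x$ has a density $p_x$ with

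$$\int\Phi(p_x)\le C\Big(1+\sum_jE_j(x)\Big),\qquad\Phi(p)=(1+p)\log(1+p)-p.$$

For $L>0$ we have $Lp\le\Phi(p)+e^L$. Integrate this over the section of $N$ at $x$, and then over $B$. By (2.5), the measure to be estimated is at most $(C+e^L|N|)/L$. Take $L=\log(1/|N|)$, or let $L\to\infty$ if $|N|=0$. □

Now let $v_n\in\mathcal I(R)$ be defined on one probability space, each with its own filtration and Wiener process. Denote the corresponding objects by $G_n$ and $Q_{n,j}$. We call a measurable set $D\subset\Omega\times(0,T)\times B$ *nondegenerate* for $(v_n)$ if

$$\lim_{J\to\infty}\limsup_n\mathbf m\Big(D\cap\Big\{\inf_{j\ge J}\lambda_{\min}(Q_{n,j})<2^{-J}\Big\}\Big)=0.\tag{2.10}$$

LEMMA 2.5. (i) *If $D$ is nondegenerate, then $\lim_J\limsup_n\mathbf m(D\setminus\Gamma_J(v_n))=0$.*

(ii) *Suppose that $e_1,\dots,e_k\in Y$ and $G_n\cdot e_i\to V_i$ in $L_2(\Omega\times(0,T)\times B)$. Then the set where $x\in B$ and $V_1,\dots,V_k$ span $\mathbf R^\ell$ is nondegenerate.*

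PROOF. (i) The matrices $X_j,\bar X_j$ of $v_n$ are bounded by $C\mathcal M_t[(\mathcal M_x|G_n|)^2]$. Hence the upper bound in the definition of $\Gamma_J(v_n)$ fails only on a set of measure at most $C2^{-J}R$.

Fix $\epsilon>0$. Choose $J$ so that the set $D_n$ in (2.10) has measure less than $\epsilon$ for large $n$. For $j\ge J$,

$$X_j\ge2^{-J}\big(T_j1_D-C\mathcal M_t1_{D_n}\big)I.$$

The same holds for $\bar X_j$, with $T_{j-1}T_j$ in place of $T_j$. By Lebesgue's differentiation theorem, there is $J'>J$ such that $T_j1_D$ and $T_{j-1}T_j1_D$ exceed $3/4$ for all $j\ge J'$ on $D$, apart from a set of measure $\epsilon$. Also, $C\mathcal M_t1_{D_n}\le1/4$ outside a set of measure $C'\epsilon$. On the rest of $D$ we have $X_j,\bar X_j\ge2^{-J'}I$ for $j\ge J'$.

(ii) Write

$$G_n\cdot e_i=1_BV_i+1_B(G_n\cdot e_i-V_i)+1_{B^c}\,G_n\cdot e_i$$

and apply $P_j$. The first term tends to $V_i$ almost everywhere in $B$ as $j\to\infty$. The maximal function of the second tends to zero in $L_2$ as $n\to\infty$. On compact subsets of $B$, the third is bounded by $Ce^{-c4^j}|G_n(t)|_2$. Thus $\sup_{j\ge J}|P_jG_n\cdot e_i-V_i|\to0$ in measure on $\Omega\times(0,T)\times B$ as $n,J\to\infty$. It remains to note that $Q_{n,j}z\cdot z\ge c\sum_i|(P_jG_n\cdot e_i)\cdot z|^2$. □

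2.3. *Nondegeneracy produced by the pressure.* Let $-\Delta\mathcal N=\delta_0$. Outside the support of a field, $\mathcal S$ acts on it by convolution with the analytic kernel

$$\mathcal K(z)=D^2\mathcal N(z)=c_d|z|^{-d}\big(d\,z\otimes z/|z|^2-I\big).$$

This matrix is symmetric and invertible.

LEMMA 2.6. *Let $\mathbf v\in H^1$ be divergence-free and nonzero, and let $k\ge1$. For almost every $(x_1,\dots,x_k)$ there is a ball $B_0$, whose closure contains no $x_i$, such that the vectors*

$$\big(\mathcal S[(\phi,\nabla)\mathbf v](x_i)\big)_{i\le k},\qquad\phi\in\mathcal V(B_0),$$

*span $\mathbf R^{dk}$.*

PROOF. We have $|\nabla\mathbf v+\nabla\mathbf v^*|_2^2=2|\nabla\mathbf v|_2^2>0$. Hence there is a Lebesgue point $y$ of $\nabla\mathbf v$ at which $M=(\partial_jv^i(y))$ has zero trace and $M+M^*\ne0$. Fix distinct points $z_1,\dots,z_k$ outside the closure of the unit ball $B_1$. We claim that

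$$\phi\mapsto\Big(\int\mathcal K(z_i-z)M\phi(z)\,dz\Big)_{i\le k}\tag{2.11}$$

maps $\mathcal V(B_1)$ onto $\mathbf R^{dk}$.

Otherwise, there are vectors $\xi_1,\dots,\xi_k$, not all zero, such that $\sum_iM^*\mathcal K(z-z_i)\xi_i$ is curl-free in $B_1$. By analyticity it is curl-free in $\mathbf R^d\setminus\{z_1,\dots,z_k\}$. Let $\xi$ be one of the nonzero $\xi_i$. The curl of $M^*\mathcal K(z)\xi$ is then bounded near $0$ and homogeneous of degree $-d-1$, so it vanishes for $z\neq0$.

The distribution $\operatorname{curl}(M^*D^2\mathcal N\,\xi)$ is therefore supported at the origin. Taking Fourier transforms, we see that

$$(\zeta\wedge M^*\zeta)\,(\xi\cdot\zeta)/|\zeta|^2$$

is a polynomial. Since $|\zeta|^2$ is irreducible over $\mathbf R$, the form $(\zeta\wedge M^*\zeta)/|\zeta|^2$ is constant. Evaluate it on an orthonormal pair $(\eta,\eta')$, first with $\zeta=\eta$ and then with $\zeta=\eta'$. This gives $(M+M^*)\eta\cdot\eta'=0$. So $M+M^*$ is a multiple of $I$ with zero trace, a contradiction.

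Choose $\phi_1,\dots,\phi_{dk}$ whose images under (2.11) form a basis, and put $\phi_l^\epsilon=\phi_l((\cdot-y)/\epsilon)$. Then

$$\mathcal S[(\phi_l^\epsilon,\nabla)\mathbf v](y+\epsilon z_i)=\int\mathcal K(z_i-z)\nabla\mathbf v(y+\epsilon z)\phi_l(z)\,dz,$$

which converges to the corresponding entry of (2.11) as $\epsilon\to0$. For small $\epsilon$, the determinant of the vectors $(\mathcal S[(\phi_l^\epsilon,\nabla)\mathbf v](x_i))_{i\le k}$ is thus a nonzero analytic function on the connected set $\{|x_i-y|>\epsilon,\ i\le k\}$. It is nonzero almost everywhere there. Let $\epsilon\to0$ along a sequence. □

The spanning property is stable under small changes of the fields $\phi$. They can therefore be taken from one countable subset of $\mathcal V$ that does not depend on $\mathbf v$: for every rational ball $B_0$, take a countable uniformly dense subset of $\mathcal V(B_0)$.

LEMMA 2.7. *Let $x^0_1,\dots,x^0_k$ be distinct and let $K'>0$. There are $c>0$, a neighborhood of $(x^0_1,\dots,x^0_k)$ and a linear map $\xi\mapsto\phi_\xi$ from $\mathbf R^{dk}$ to vector fields in $C_0^\infty(B_*)$ such that, in this neighborhood,*

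$$\sum_i\xi_i\cdot\mathcal S(\gamma\phi_\xi)(x_i)\ge c|\xi|^2$$

*for every measurable matrix field $\gamma(x)$ with $|\gamma|\le K'$ and $\gamma z\cdot z\ge\delta|z|^2$. The same holds with $P_j\mathcal S$ in place of $\mathcal S$ for all large $j$, uniformly in $\gamma$.*

PROOF. Take a nonzero $\chi\in C_0^\infty(B_*)$, $\chi\ge0$, vanishing near the points $x_i^0$. Put $\Psi_\xi=\sum_i\mathcal K(x_i^0-\cdot)\xi_i$ and $\phi_\xi=\chi\Psi_\xi$. At $(x_1^0,\dots,x_k^0)$ the sum equals

$$\int\chi\,\Psi_\xi\cdot\gamma\Psi_\xi\,dx\ge\delta\int\chi|\Psi_\xi|^2dx.$$

For $\xi\ne0$ the right-hand side is positive, since $\Psi_\xi$ is analytic away from the points $x_i^0$ and is unbounded. For $|\xi|=1$, the fields $\mathcal S(\gamma\phi_\xi)$ are bounded in $L_2$ and Lipschitz near these points, uniformly in $\gamma$. Both assertions follow. □

2.4. *Approximations of the equation.*

2.4.1. *The approximating sequence.* We leave the coefficients unchanged and delay their argument. Put $\hat{\mathbf u}_n(t)=\mathbf u_n(t-1/n)$ for $t\ge1/n$, and $\hat{\mathbf u}_n(t)=0$ otherwise. Let $\mathbf u_n$ solve (2.1) with two changes:

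- every coefficient is evaluated at $(t,x,\hat{\mathbf u}_n(t,x))$, which we indicate by a subscript $n$;
- the convective term is $v_n^k\partial_k\mathbf u_n$, where $\mathbf v_n=1_{\{|\hat{\mathbf u}_n|_2\le n\}}P_n\hat{\mathbf u}_n$.

On each successive interval of length $1/n$ this is a linear equation with bounded progressively measurable coefficients. It is coercive by (2.2). By the variational theory [17], it has a unique solution, which is continuous in $L_2$, is adapted to $W$, and satisfies Itô's formula for $|\mathbf u_n|_2^2$.

PROPOSITION 2.8. *There is $r\in(1,(d+2)/(d+1)]$ such that $\sup_n\mathbf E\mathcal E(\mathbf u_n)^r<\infty$.*

PROOF. Put $y=1+|\mathbf u_n|_2^2$, $\hat y=1+|\hat{\mathbf u}_n|_2^2$ and $k=1+|H|_2^2\in L_1(0,T)$. Since $\operatorname{div}\mathbf v_n=0$, Itô's formula and (2.2) give

$$dy\le[-\delta|\nabla\mathbf u_n|_2^2+Ck(y+\hat y)]\,dt+dM,\qquad d\langle M\rangle\le Cy(|\nabla\mathbf u_n|_2^2+k\hat y)\,dt,\tag{2.12}$$

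where $M$ is a local martingale. The Itô correction for $y^r$ carries the factor $r-1$. Hence, for $r$ close to $1$,

$$d(y^r)\le[-\tfrac\delta2y^{r-1}|\nabla\mathbf u_n|_2^2+Ck(y^r+\hat y^r)]\,dt+ry^{r-1}dM.$$

Stop the processes when $y+\int|\nabla\mathbf u_n|_2^2dt$ reaches a given level. Gronwall's lemma bounds $\sup_t\mathbf Ey^r$ and $\mathbf E\int y^{r-1}|\nabla\mathbf u_n|_2^2dt$. Burkholder's and Young's inequalities then bound $\mathbf E\sup_ty^r$. Applied to the $r$th power of the integrated form of (2.12), they also bound $\mathbf E(\int|\nabla\mathbf u_n|_2^2dt)^r$. None of the bounds depends on $n$ or on the level. □

By (2.3), $\mathbf u_n\in\mathcal I(R)$ for some $R$ independent of $n$, with $G_n=\mathcal S(\sigma_n^j\partial_j\mathbf u_n+\mathbf g_n)$. For $\varphi\in\mathcal V$ we write the equation as

$$\langle\mathbf u_n(t)-\mathbf u_0,\varphi\rangle=\int_0^t\alpha_n\,ds+\int_0^t\beta_n\cdot dW,\qquad\beta_n=\langle\sigma_n^j\partial_j\mathbf u_n+\mathbf g_n,\varphi\rangle.\tag{2.13}$$

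Proposition 2.8 gives $\sup_n\mathbf E\|\alpha_n\|_{L_2(0,T)}<\infty$.

2.4.2. *Weak compactness.* The next lemma replaces the bound on $\operatorname{div}\sigma$.

LEMMA 2.9. *For every $\varphi\in\mathcal V$,*

$$\lim_{L\to\infty}\sup_n\mathbf E\,\|(|\beta_n|-L)_+\|_{L_2(0,T)}=0.$$

PROOF. Put $q=2/r\in(1,2)$. We use three norms on progressively measurable fields, those of

$$\mathbb X_0=L_2(\mathbf m),\qquad\mathbb X_1=L_{2r}(\mathbf m),\qquad\mathbb X_2=L_q(\Omega\times\mathbf R^d;L_2(0,T)).$$

Fix $\Lambda>0$, and let $\mathcal R(F,G)=\nabla z$, where

$$dz=(\Lambda\Delta z+\partial_iF^i)\,dt+G\cdot dW,\qquad z(0)=0.$$

The operator $\mathcal R$ is bounded in $L_p(\mathbf m)$ for every $p\ge2$, by Krylov's estimate for the stochastic heat equation ([16], Section 4).

It is also bounded in $\mathbb X_2$. For the part involving $F$, this follows from Mikhlin's theorem for functions with values in $L_2(dt)$, because the symbols $\zeta_k\zeta_l/(i\tau+\Lambda|\zeta|^2)$ satisfy Mikhlin's bounds in $\zeta$ uniformly in $\tau$. For the part involving $G$, Burkholder's inequality in $L_2(0,T)$ gives, at each $x$,

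$$\mathbf E\|\nabla z(\cdot,x)\|_{L_2(0,T)}^q\le C\,\mathbf E\Big(\int_0^\infty\|\nabla e^{\Lambda s\Delta}G(\cdot,x)\|^2_{L_2(0,T)}\,ds\Big)^{q/2}.$$

Integrate in $x$ and apply the Littlewood–Paley inequality for Hilbert space-valued functions (see [21], Chapters II and IV). The projections $\mathcal S,\mathcal G$ and multiplication by bounded progressively measurable functions are bounded in all three norms as well.

Call a sequence $(\xi_n)$ *tame* if, for every $\epsilon>0$, one can write $\xi_n=\xi_n^0+\xi_n^1+\xi_n^2$, with all summands in $\mathbb X_0$ and

$$\sup_n\|\xi_n^0\|_{\mathbb X_0}\le\epsilon,\qquad\sup_n\|\xi_n^1\|_{\mathbb X_1}<\infty,\qquad\sup_n\|\xi_n^2\|_{\mathbb X_2}\le\epsilon.$$

Tameness is preserved by sums, by uniform limits in $\mathbb X_0$, and by linear operators that are uniformly bounded in the three norms. Constant sequences in $\mathbb X_0$ are tame. By (2.3), (B2) and Proposition 2.8, so are $(\mathbf f_n^j)$ and $(\mathbf g_n)$. We show that $(\nabla\mathbf u_n)$ is tame.

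Put

$$\mathcal T_n\xi=\mathcal R\big(\mathcal S(\mathbf A_n(\xi)-\Lambda\xi),\ \mathcal S(\sigma_n^j\xi_j)\big).$$

Itô's formula for $|z|_2^2$, Young's inequality and (2.2) give, in the norm of $\mathbb X_0$,

$$\Lambda\|\mathcal T_n\xi\|^2\le\Lambda^{-1}\|\Lambda\xi-\mathbf A_n(\xi)\|^2+\|\mathcal S(\sigma_n^j\xi_j)\|^2\le(\Lambda-2\delta+C/\Lambda)\|\xi\|^2.$$

Fix $\Lambda$ so large that $C/\Lambda\le\delta$. Then the operators $\mathcal T_n$ are strict contractions in $\mathbb X_0$, uniformly in $n$. By Duhamel's formula,

$$(I-\mathcal T_n)\nabla\mathbf u_n=\nabla e^{\Lambda t\Delta}\mathbf u_0+\mathcal R\big((\mathcal S\mathbf f_n^j)_j,\mathcal S\mathbf g_n\big)+\xi_{n,2}+\xi_{n,r},\tag{2.14}$$

where

$$\xi_{n,p}(t)=\int_0^t\nabla e^{\Lambda(t-s)\Delta}F_{n,p}(s)\,ds.$$

Here $F_{n,r}=-\mathcal S(v_n^k\partial_k\mathbf u_n)$, and $F_{n,2}$ collects the remaining terms. For $p=r,2$, the sequence $F_{n,p}$ is bounded in $L_p(\mathbf m)$. Clearly $\xi_{n,2}$ is bounded in $\mathbb X_0$. By (2.14), so is $\xi_{n,r}$.

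We have

$$|\xi_{n,p}(t,x)|\le C\int_0^t(t-s)^{-1/2}\mathcal M_x|F_{n,p}|(s,x)\,ds.$$

By Young's inequality in time, $\|\xi_{n,p}\|_{L_{2r}(0,T)}$ is bounded in $L_p(\Omega\times\mathbf R^d)$. Hence

$$\|\xi_{n,p}1_{\{|\xi_{n,p}|>L\}}\|_{L_2(0,T)}\le L^{1-r}\|\xi_{n,p}\|^r_{L_{2r}(0,T)}$$

tends to zero in $L_{p/r}(\Omega\times\mathbf R^d)$ as $L\to\infty$, uniformly in $n$. The left-hand side is bounded in $L_2$, and $p/r\le q<2$, so it also tends to zero in $L_q$. On the other hand, $\xi_{n,p}1_{\{|\xi_{n,p}|\le L\}}$ is bounded in $\mathbb X_1$.

Thus the right-hand side of (2.14) is tame. The Neumann series for $(I-\mathcal T_n)^{-1}$ converges in $\mathbb X_0$ uniformly in $n$, so $(\nabla\mathbf u_n)$ is tame.

It follows that $(\sigma_n^j\partial_j\mathbf u_n+\mathbf g_n)$ is tame. Pair its three summands with $\varphi$. By Minkowski's and Hölder's inequalities, two of them contribute at most $C\epsilon$ to $\mathbf E\|\beta_n\|_{L_2(0,T)}$. The remaining one gives a sequence bounded in $L_{2r}(\Omega\times(0,T))$. Since $r>1$, the lemma follows. □

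By Lemma 2.9, the quadratic variations in (2.13) are equicontinuous in probability. Therefore $\langle\mathbf u_n,\varphi\rangle$ is tight in $C[0,T]$.

Fix a sequence $(\varphi_i)\subset\mathcal V$ that is dense among divergence-free $L_2$ fields. Consider a set of divergence-free paths on which $\mathcal E$ is bounded and each $\langle\cdot,\varphi_i\rangle$ is equicontinuous. Such a set is relatively compact in $L_2(0,T;L_{2,\mathrm{loc}})$, by the Arzelà–Ascoli theorem and interpolation between $H^{-1}_{\mathrm{loc}}$ and $H^1$ (cf. [19], Lemma 2.7).

By Skorokhod's theorem, we may pass to a subsequence and a new probability space on which, almost surely,

- $\mathbf u_n\to\mathbf u$ in $L_2(0,T;L_{2,\mathrm{loc}})$;
- $\langle\mathbf u_n,\varphi_i\rangle\to\langle\mathbf u,\varphi_i\rangle$ uniformly in $t$, for every $i$;
- each coordinate of $W_n$ converges uniformly to that of $W$.

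Here $\mathbf u_n$ solves the $n$th approximate equation driven by $W_n$.

By lower semicontinuity, $\mathbf E\mathcal E(\mathbf u)<\infty$, and so $\mathbf u$ is weakly continuous. The increments of $W_n$ are independent of the past of $(\mathbf u_n,W_n)$. This property passes to the limit, so $W$ is a cylindrical Wiener process for the augmented filtration of $(\mathbf u,W)$. By Proposition 2.8, for every ball $B$,

$$\mathbf u_n,\hat{\mathbf u}_n,\mathbf v_n\to\mathbf u\ \text{ in }L_2(\Omega\times(0,T)\times B),\qquad\nabla\mathbf u_n\rightharpoonup\nabla\mathbf u\ \text{ in }L_2(\mathbf m).\tag{2.15}$$

2.5. *Existence of global solutions.* Let $\mathbf c$ denote the collection of all coefficients. It is a Borel function with values in a separable Hilbert space.

LEMMA 2.10. *If $D\subset\Omega\times(0,T)\times B$ is nondegenerate for $(\mathbf u_n)$, then $\mathbf c(t,x,\hat{\mathbf u}_n)\to\mathbf c(t,x,\mathbf u)$ in measure on $D$.*

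PROOF. Let $\Gamma'_{J,n}$ be the translate of $\Gamma_J(\mathbf u_n)$ by $1/n$ in time. By Lemma 2.5(i) and the continuity of translations in $L_1$,

$$\lim_J\limsup_n\mathbf m(D\setminus\Gamma'_{J,n})=0.$$

Apply Theorem 2.4 to the time translates of a set $N$. It follows that for every $\epsilon>0$ there is $\eta>0$ such that

$$\limsup_n\mathbf m\big(D\cap\{(t,x,\hat{\mathbf u}_n)\in N\}\big)\le\epsilon\qquad\text{whenever }|N|<\eta.$$

If $N$ is open, the same bound holds for $\mathbf u$, by (2.15) and Fatou's lemma.

Choose $L$ so that, for every $n$, $|\hat{\mathbf u}_n|+|\mathbf u|<L$ outside a set of measure $\epsilon$. By Lusin's theorem, $\mathbf c$ is uniformly continuous on a compact subset of $(0,T)\times B\times\{|\mathbf u|<L\}$ whose relative complement $N$ satisfies $|N|<\eta$. For large $n$, both $(t,x,\hat{\mathbf u}_n)$ and $(t,x,\mathbf u)$ belong to this compact set, except on a subset of $D$ of measure at most $4\epsilon$. The assertion follows from (2.15). □

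PROOF OF THEOREM 2.1. *Convergence of the coefficients.* We claim that

$$\mathbf c(t,x,\hat{\mathbf u}_n)\to\mathbf c(t,x,\mathbf u)\quad\text{locally in measure on }\mathcal O\times\mathbf R^d,\tag{2.16}$$

where $\mathcal O=\Omega\times(0,T)$ in cases (i) and (ii), and $\mathcal O=\{|\mathbf u(t)|_2\ne0\}$ in case (iii). In case (i) this is immediate. In the other cases, by Lemma 2.10, it suffices to cover $\mathcal O\times\mathbf R^d$, up to a null set, by countably many nondegenerate sets.

Under (N1), $G_n\cdot e_i=\mathcal S\mathbf g_{e_i}$ does not depend on $n$, and Lemma 2.5(ii) applies.

Under (N2), use Lemma 2.7 with $k=1$ and $\gamma=\gamma(t,x,\hat{\mathbf u}_n)$. Every point of $\mathbf R^d$ then has a neighborhood on which $Q_{n,j}\ge cI$ for all $n$ and all large $j$.

Under (N3), let $e$ correspond to $\phi\in\mathcal V$. For $x$ in a ball at positive distance from the support of $\phi$,

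$$G_n\cdot e\,(x)=\int(\partial_k\mathcal K)(x-y)\,\phi^k(y)\mathbf u_n(y)\,dy.$$

By (2.15), this converges strongly in $L_2$ to $\mathcal S[(\phi,\nabla)\mathbf u](x)$. Lemmas 2.5(ii) and 2.6 now give the required countable cover.

In case (iii)(a), (2.16) also holds where $\mathbf u(t)=0$, so we may take $\mathcal O=\Omega\times(0,T)$. The same is true in case (iii)(c). To see this, choose $\varphi=\varphi_i$ with $\langle\mathbf g_e,\varphi\rangle\ne0$, so that $|\beta_n|\ge c>0$. Itô's formula for $(\langle\mathbf u_n,\varphi\rangle^2+\eta^2)^{1/2}$, $0<\eta<1$, gives

$$\mathbf E\int_0^T1_{\{|\langle\mathbf u_n,\varphi\rangle|<\eta\}}\,dt\le C\eta.$$

Hence $\mathbf u(t)\ne0$ for almost all $(\omega,t)$.

*Passage to the limit.* Fix $\varphi\in\mathcal V$. Let $\alpha,\beta$ be the integrands obtained by testing (2.1), evaluated at $\mathbf u$, with $\varphi$. The product of a bounded sequence converging locally in measure and a weakly convergent sequence in $L_2$ converges weakly. The projections commute with $1_{\mathcal O}$. Also, the convective term $\langle v_n^k\mathbf u_n,\partial_k\varphi\rangle$ converges in $L_1(\Omega\times(0,T))$. Thus (2.15) and (2.16) give

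$$\alpha_n\rightharpoonup\alpha\quad\text{in }L_1(\mathcal O).$$

Next,

$$\beta_n-\beta=\langle(\sigma_n^j-\sigma^j)\partial_j\mathbf u_n+\mathbf g_n-\mathbf g,\varphi\rangle+\langle\partial_j(\mathbf u_n-\mathbf u),\sigma^j\varphi\rangle.$$

The first term tends to zero in $L_1(\mathcal O;Y)$ by (2.16) and the $L_2$ bounds. For the second, approximate $\sigma^j\varphi$ in $L_2(\mathbf m)$ by a compactly supported mollification in $x$, integrate by parts and use (2.15). So $\beta_n\to\beta$ in $L_1(\mathcal O;Y)$. Lemma 2.9 improves this to

$$\|1_{\mathcal O}(\beta_n-\beta)\|_{L_2(0,T;Y)}\to0\quad\text{in probability}.$$

We use Lemma 2.1 of [6]. It states that if $W_n\to W$ as above, and adapted integrands converge in probability in $L_2(0,T;Y)$, then their stochastic integrals converge in probability in $L_2(0,T)$.

Suppose that $\mathcal O=\Omega\times(0,T)$. Along a subsequence, for almost every $t$, the left-hand side and the stochastic integral in (2.13) converge in probability. The drift converges weakly in $L_1(\Omega)$. Limits in these two senses agree, so the tested equation holds for almost every $t$. By continuity it holds for all $t$. This proves (i), (ii), (iii)(a) and (iii)(c).

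In the general case of (iii), put

$$[\mathbf v]=\sum_i2^{-i}\min(1,|\langle\mathbf v,\varphi_i\rangle|),\qquad\chi_n(t)=\min(1,[\mathbf u_n(t)]/\eta).$$

The processes $\chi_n$ converge uniformly to a process that vanishes outside $\mathcal O$. The lemma of [6] therefore applies to $\chi_n\beta_n$. On the event $\{\min_{s\le t}[\mathbf u(s)]>\eta\}$ we have $\chi_n=1$ on $[0,t]$ for large $n$. On this event the preceding argument gives the equation at time $t$, for almost every $t$. Letting $\eta\to0$ and using continuity, we obtain (2.1) on $[0,\tau_0]$. In case (b), $\mathbf u1_{[0,\tau_0]}$ is then a solution on $[0,T]$.

Finally, let $d=2$. The inequality $|\mathbf u|_4^2\le C|\mathbf u|_2|\nabla\mathbf u|_2$ shows that the drift of any solution belongs to $L_2(0,T;H^{-1})$ almost surely. By [17], the solution is strongly continuous and Itô's formula holds for $|\mathbf u|_2^2$. □

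**3. Densities and counterexamples.** We first apply the occupation estimate to an arbitrary solution.

PROOF OF THEOREM 2.2. Fix $y_1=0$ and $y_2,\dots,y_k\in\mathbf R^d$. By (2.3), the field

$$v(t,x)=(\mathbf u(t,x+y_1),\dots,\mathbf u(t,x+y_k))$$

belongs to $\mathcal I(R)$ for some $R$, with $\ell=dk$. Let $G$ be its noise coefficient. Since $P_jG\to G$ almost everywhere, the set $\{\det GG^*>0,\ x\in B\}$ is nondegenerate for the constant sequence $v$. By Lemma 2.5(i) and Theorem 2.4,

$$\mathbf m\{\det GG^*>0,\ (t,x,v)\in N\}=0\qquad\text{whenever }|N|=0.$$

Under (N1) with $k=1$, we have $\det GG^*>0$ almost everywhere. Under (N2) this holds for almost all $(y_2,\dots,y_k)$, by Lemma 2.7. Under (N3) it holds on $\{|\mathbf u(t)|_2\ne0\}$ for almost all $(y_2,\dots,y_k)$, by Lemma 2.6.

Let $\lambda_{t,x_1,\dots,x_k}$ be the law in the statement of the theorem. Integrating in $y_2,\dots,y_k$, we see that the measure

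$$\lambda_{t,x_1,\dots,x_k}(dz)\,dt\,dx_1\cdots dx_k$$

is absolutely continuous. By uniqueness of disintegration, so is almost every $\lambda_{t,x_1,\dots,x_k}$. □

PROOF OF PROPOSITION 2.3. (i) The map $\mathbf u\mapsto\mathbf u-\mathbf f(\mathbf u)$ is a selection of the subdifferential of $(|\mathbf u|^2-1)_+$. Hence

$$(\mathbf f(\mathbf u)-\mathbf f(\mathbf u'))\cdot(\mathbf u-\mathbf u')\le|\mathbf u-\mathbf u'|^2,$$

and the usual two-dimensional energy argument shows that there is at most one solution.

In polar coordinates $(\rho,\vartheta)$, take $\mathbf u_0=\phi_0(\rho)\mathbf e_\vartheta$ with $\phi_0\in C_0^\infty(0,\infty)$ and $\phi_0=1$ on $[2,4]$. Suppose that a solution exists. By uniqueness it commutes with rotations. Being divergence-free, it has the form $\phi(t,\rho)\mathbf e_\vartheta$. The convective term is then a gradient, and $\partial_t\mathbf u=\Delta\mathbf u+\mathbf f(\mathbf u)$. Since $\mathbf f(\mathbf u)$ is bounded in $L_2$, the solution is continuous in $(t,x)$.

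For $2\le\rho\le4$ and small $t$ we have $\phi\ge1/2$. There the function $w=\phi-1$ satisfies

$$\partial_tw-\Delta w\le-1\ \text{ where }w\ge0,\qquad\partial_tw-\Delta w\ge\tfrac38\ \text{ where }w<0.$$

The function $w_0=\frac1{12}(|\rho-3|-\frac12)_+^2$ satisfies $|\Delta w_0|\le1/4$ in this annulus. For small $t$ we have $|w|\le w_0$ on the parabolic boundary. Testing with $(\pm w-w_0)_+$ gives $|w|\le w_0$ throughout. Thus $w=0$ for $|\rho-3|<1/2$ and small $t$, which contradicts the first inequality.

(ii) Since $\mathbf f\cdot\mathbf u=0$, Itô's formula and (2.2) show that $|\mathbf u|_2^2$ is a nonnegative local supermartingale starting from zero. Hence $\mathbf u\equiv0$. The equation then reads $t\,\mathbf f_0=0$, a contradiction. □

## APPENDIX

Here we prove the entropy bound used in Theorem 2.4. For $z=(t,y)\in\mathbf R^{1+\ell}$ put

$$\|z\|=|t|^{1/2}+|y|,\qquad\varrho(z)=(1+\|z\|)^{-\ell-5/2}.$$

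For a kernel $k$ and $j\in\mathbf Z$, put $k_j(t,y)=2^{j(\ell+2)}k(4^jt,2^jy)$. We use the elementary bounds

$$\begin{gathered}\varrho(z-h)\le(1+\|h\|)^{\ell+3}\varrho(z),\qquad\varrho*\varrho\le C\varrho,\\ \varrho_k\le2^{(j-k)/2}\varrho_j\quad(k\le j),\qquad\int\varrho_j(h)\min(1,\|h\|)\,dh\le C2^{-j/2}\quad(j\ge0).\end{gathered}\tag{A.1}$$

Convolve $\varrho$ with a nonzero, nonnegative, even Schwartz function whose Fourier transform has compact support, and normalize. This gives an even probability density $\pi\asymp\varrho$.

For $i\ge0$ we have $\pi_i*\varrho\le(1+C2^{-i/2})\varrho$. Indeed, if $\|h\|\le(1+\|z\|)/2$, then $\varrho(z-h)\le(1+C\min(1,\|h\|))\varrho(z)$. For all other $h$, $\pi_i(h)\le C2^{-i/2}\varrho(z)$.

By the last bound in (A.1), the infinite convolution $\Pi=\pi_0*\pi_1*\pi_2*\cdots$ converges. It is an even probability density whose Fourier transform has compact support. By the preceding paragraph and the first bound in (A.1),

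$$\Pi\asymp\varrho,\qquad\Pi_j=\pi_j*\Pi_{j+1}.$$

Choose a real even Schwartz function $\psi$ such that $\hat\psi$ has compact support away from $0$, $\sum_k\widehat{\psi_k}=1$ away from $0$, and $\psi_k*\Pi_1=0$ for $k\ge1$. For a finite nonnegative measure $\nu$ of mass $|\nu|$, put

$$\varepsilon_k(\nu)^2=\int\frac{|\psi_k*\nu|^2}{\Pi_k*\nu}\,dz,$$

with $\varepsilon_k(0)=0$. Note that $\varepsilon_k(\nu)^2\le C|\nu|$. As before, $\Phi(p)=(1+p)\log(1+p)-p$.

LEMMA A.1. *Let $\nu^J\ge\nu^{J+1}\ge\dots\ge\nu\ge0$, with $|\nu^J|\le T$, and suppose that $S=\sum_{j\ge J}\varepsilon_j(\nu^j)^2<\infty$. Then $\nu$ has a density $p$, and*

$$\int\Phi(p)\,dz\le C(\ell,J,T)(1+S).$$

PROOF. First consider one nonzero finite measure $\lambda\geq 0$, and write $p_j=\Pi_j*\lambda$ and $\varepsilon_k=\varepsilon_k(\lambda)$. Let $\Xi$ be either $\Pi_{j+1}-\Pi_j$, or $\Pi_j(\cdot-h)-\Pi_j$ with $\|h\|\le2^{-j}$. Then $\int\Xi=0$ and $|\Xi|\le C\varrho_j$.

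Take a Schwartz function $\tilde\psi$ with $\tilde\psi*\psi=\psi$. For $k\le j$,

$$|\Xi*\tilde\psi_k(z)|\le\int|\Xi(z')|\,|\tilde\psi_k(z-z')-\tilde\psi_k(z)|\,dz'\le C2^{-(j-k)/2}\varrho_k(z).$$

To see this, bound the difference by $C2^k\|z'\|\varrho_k(z)$ when $\|z'\|\le2^{-k}$. For the other $z'$, use $\varrho_j(z')\le C2^{-(j-k)/2}\varrho_k(z')$.

It follows that $\Xi*\lambda=\sum_{k\le j}(\Xi*\tilde\psi_k)*(\psi_k*\lambda)$ in $L_1$. The Cauchy–Schwarz inequality gives $|\varrho_k*F|^2\le Cp_k\,\varrho_k*(F^2/p_k)$, and (A.1) gives $p_k\le C2^{(j-k)/2}p_j$. Hence

$$\Big(\int\frac{|\Xi*\lambda|^2}{p_j}\,dz\Big)^{1/2}\le\eta_j:=C\sum_{k\le j}2^{-(j-k)/4}\varepsilon_k.$$

Since $(\sqrt a-\sqrt b)^2\le(a-b)^2/b$, the triangle inequality through $\sqrt{p_l}$ yields

$$\big\|\sqrt{p_{j+1}(\cdot-h)}-\sqrt{p_j}\big\|_{L_2}\le3\sum_{i=l}^j\eta_i\qquad\text{if }l\le j,\ \|h\|\le2^{-l}.$$

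For these $h$ we also have $p_{j+1}(\cdot-h)\le C2^{(\ell+3)(j-l)}p_j$.

As $\Phi''(p)\le1/p$,

$$\Phi(a)-\Phi(b)-\Phi'(b)(a-b)\le a\log\frac ab-a+b\le C\Big(1+\log_+\frac ab\Big)(\sqrt a-\sqrt b)^2.$$

Take $a=p_{j+1}(z-h)$ and $b=p_j(z)$, and integrate against $\pi_j(h)\,dh\,dz$. The linear term vanishes, because $p_j=\pi_j*p_{j+1}$. The set $\{\|h\|>2^{-l-1}\}$ has $\pi_j$-mass at most $C2^{-(j-l)/2}$. Therefore

$$\begin{aligned}\int\Phi(p_{j+1})-\int\Phi(p_j)&\le C\sum_{l\le j}2^{-(j-l)/2}(1+j-l)\Big(\sum_{i=l}^j\eta_i\Big)^2\\&\le C\sum_{k\le j}2^{-(j-k)/8}\varepsilon_k(\lambda)^2.\end{aligned}\tag{A.2}$$

Now put $I_j=\int\Phi(\Pi_j*\nu^j)$. Since $\Phi$ is increasing and $\nu^{j+1}\le\nu^j$, the difference $I_{j+1}-I_j$ is bounded by the right-hand side of (A.2) with $\lambda=\nu^j$. The function $a^2/b$ is Lipschitz on every cone $\{|a|\le Cb\}$. Hence

$$\varepsilon_k(\nu^j)^2\le\varepsilon_k(\nu^k)^2+C(|\nu^k|-|\nu^j|),\qquad J\le k\le j.$$

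For $k<J$ we use $\varepsilon_k(\nu^j)^2\le CT$. When we sum over $j$, each decrement $|\nu^i|-|\nu^{i+1}|$ appears with bounded total weight. Since $I_J\le C$, we obtain $\sup_jI_j\le C(1+S)$.

The densities $\Pi_j*\nu\le\Pi_j*\nu^j$ are therefore uniformly integrable, and they converge weakly to $\nu$. The lemma follows by lower semicontinuity. □
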